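# Amoebas of hypergeometric singularities: an exact description and the sharp number of complement components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Passare, Sadykov and Tsikh assert that the singular hypersurface of every nonconfluent hypergeometric function in $n$ variables has a solid amoeba. We show that this is false for every $n\ge3$, and replace it by an exact theorem. For every principal $A$-determinant we describe all components of the amoeba complement by explicit inequalities. They correspond to the triangulations, regular or not, that satisfy an entropy condition. This gives a necessary and sufficient condition for solidity. For fixed $n\ge3$ and at most $N$ Gamma factors, the largest possible number of components has order exactly $N^{n(n-1)}$, even if only bounded components are counted. Solidity would allow only $O(N^{(n-1)^2})$ components, none of them bounded.

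## 1. Introduction

### 1.1 Setting

**Amoebas.** The amoeba of a Laurent polynomial $f$ is the image of its zero set in the torus under $\operatorname{Log}c=(\log|c_j|)_j$. The components of its complement are convex. The *order* of a component is the vector of winding numbers of $f$ along the coordinate circles above it.

By [FPT], the order map is an injection into the lattice points of the Newton polytope, and it attains every vertex. The recession cone of a component is the normal cone at its order. The amoeba is *solid* if only vertices occur, or equivalently if every recession cone has nonempty interior.

**The singular hypersurface.** Let $A$ be an integer $d\times N$ matrix whose columns $a_j$ generate $\mathbb Z^d$ and lie on an affine hyperplane missing the origin. Put
$$n=N-d\ge1,\qquad L=\ker_{\mathbb R}A,\qquad \Lambda=L\cap\mathbb Z^N .$$
Then $\sum_j l_j=0$ for all $l\in L$. Let $\operatorname{vol}A$ be the normalized volume of $\operatorname{conv}A$.

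The principal $A$-determinant $E_A(c)$ is a homogeneous polynomial of degree $d\operatorname{vol}A$ [GKZ3, Ch. 10]. It vanishes exactly when
$$\sum_{a_j\in F}c_jz^{a_j}a_j=0\quad\text{for some } z\in(\mathbb C^*)^d \text{ and some nonempty face } F\subseteq\operatorname{conv}A. \tag{1}$$
Its zero set is the singular locus of the $A$-hypergeometric system. Write $\mathcal A\subset\mathbb R^N$ for its amoeba.

**Horn's variables.** Let $B$ be an integer $N\times n$ matrix whose columns span $L$. Its rows $b_j$ satisfy the nonconfluency condition $\sum b_j=0$, and every integer matrix of rank $n$ with this property arises in this way.

The map $x_i=\prod_jc_j^{b_{ji}}$ sends the torus part of $\{E_A=0\}$ onto a hypersurface $\Sigma_B\subset(\mathbb C^*)^n$. Its amoeba is $\mathcal A_B\cong\mathcal A/L^\perp$. If the $b_j$ generate $\mathbb Z^n$, then $\Sigma_B$ is exactly the singular hypersurface of the convergent Horn series
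$$\sum_{s\in\mathbb Z^n}\frac{x^s}{\prod_j\Gamma(\langle b_j,s\rangle+\gamma_j+1)} \tag{2}$$
for which $A\gamma$ is very general (Corollary 9).

Say that $B$ is *in general position* if any $n$ of its rows are independent. Then any $d$ columns of $A$ are independent, so for $c$ in the torus no proper face contributes to (1). Hence $\Sigma_B$ is the irreducible reduced $A$-discriminant. By (1), $\Sigma_B$ and $\mathcal A_B$ are then exactly the images of the Horn–Kapranov maps [Kap]
$$\Psi_B(s)=\Big(\prod_j\langle b_j,s\rangle^{b_{ji}}\Big)_{i=1}^n,\qquad \Phi_B(s)=\sum_jb_j\log|\langle b_j,s\rangle|. \tag{3}$$
Here $s\in\mathbb C^n$, the pairing is bilinear, and all $\langle b_j,s\rangle\neq0$.

**Triangulations.** A *simplex* is a $d$-subset $\sigma\subset\{1,\dots,N\}$ with $\operatorname{vol}\sigma:=|\det A_\sigma|\ne0$. It defines the simplicial cone
$$K_\sigma=\{l\in L:\ l_j\ge0\text{ for all }j\notin\sigma\}.$$
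This cone is generated by *circuits*, the nonzero vectors of $L$ with minimal support. Two simplices intersect properly, that is, in the face spanned by their common vertices, exactly when
$$K_\sigma\cap(-K_\tau)=\{0\}. \tag{4}$$
Indeed, (4) says that two nonnegative vectors supported on $\sigma$ and $\tau$ with the same image under $A$ are equal.

A family $T$ of simplices satisfying (4) pairwise has total volume at most $\operatorname{vol}A$. It is a *triangulation* exactly when equality holds. Put
$$K_T=\bigcup_{\sigma\in T}K_\sigma,\qquad C_T=\{\omega\in\mathbb R^N:\langle\omega,l\rangle\ge0\text{ on }K_T\},\qquad \varphi_T(j)=\sum_{j\in\sigma\in T}\operatorname{vol}\sigma .$$
The triangulation is *regular* if some linear function is positive on $K_T\setminus0$, or equivalently if $C_T$ has nonempty interior.

### 1.2 Previous results

- Gelfand, Kapranov and Zelevinsky [GKZ1, GKZ3] proved that the vertices of the Newton polytope of $E_A$ are the vectors $\varphi_T$ with $T$ regular. For generic parameters, each regular $T$ gives a basis of series solutions.
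- The main theorem of [PST] (Theorem 7) asserts that all nonconfluent hypergeometric singular hypersurfaces have solid amoebas. Its Corollary 8 asserts this for $A$-discriminants. As I recall, the journal version states that corollary for principal $A$-determinants.
- Passare and Tsikh [PT], for algebraic equations, and Nilsson, Passare and Tsikh [NPT], in general, related the convergence domains of the series to the components belonging to regular triangulations.

To my knowledge, solidity has remained the strongest general statement about these components, and I know of no earlier counterexample. I could not search the literature, and the references are from memory.

### 1.3 New results

Define the entropy function
$$H(l)=\sum_jl_j\log|l_j|\qquad(l\in L,\quad 0\log0=0).$$
It is continuous. Since $\sum l_j=0$, it satisfies $H(\lambda l)=\lambda H(l)$ for all real $\lambda$, including negative ones. Define the open convex sets
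$$D_\sigma=\{u\in\mathbb R^N:\ \langle u,l\rangle<H(l)\text{ for all }l\in K_\sigma\setminus0\},\qquad \Omega_T=\bigcap_{\sigma\in T}D_\sigma .$$

**Theorem 1 (exact description).** *For every $A$ the following hold.*

*(a) The complement of $\mathcal A$ is the disjoint union of the sets $\Omega_T$, where $T$ runs over all triangulations, regular or not. The nonempty $\Omega_T$ are its components.*

*(b) The set $\Omega_T$ is nonempty if and only if*
$$H(l^1)+\dots+H(l^m)>0\quad\text{whenever } m\ge1,\ \ l^i\in K_T\setminus0,\ \ l^1+\dots+l^m=0. \tag{E}$$

*(c) A nonempty $\Omega_T$ has order $\varphi_T$ and recession cone $-C_T$.*

*(d) The amoeba is solid if and only if no nonregular triangulation satisfies* (E). *In particular, it is solid if $n\le2$, if $d\le2$, or if $H$ agrees on all circuits with one linear function.*

Even where solidity holds, this is stronger, because it determines the amoeba itself. It also gives a bound independent of the size of the entries of $A$.

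**Theorem 2 (upper bound).** *Let $m\le\binom N{n-1}$ be the number of circuits up to scaling. The complement of $\mathcal A$ has at most $\sum_{i=0}^n\binom mi$ components. For fixed $n$ this is $O(N^{n(n-1)})$.*

**Theorem 3 (sharpness).** *Let $n\ge3$, $k\ge1$ and $N=kn(n-1)+1$. There is a matrix $B$ in general position, with rows generating $\mathbb Z^n$, such that the complement of the discriminant amoeba $\mathcal A_B\subset\mathbb R^n$ has at least $k^{n(n-1)}$ bounded components.*

Thus the exponent $n(n-1)$ is optimal for every $n\ge3$. The Newton polytope has only $O(N^{(n-1)^2})$ vertices ([BFS]; see also §4). So in these examples the components predicted by [PST] form a vanishing proportion of all components as $k\to\infty$.

Theorems 1 and 2 use the published $\mathcal D$-module results stated in §3. The proofs of Theorem 3 and of the following example are independent of those results.

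## 2. A counterexample that can be checked by hand

**Proposition 4.** *Let $B$ have rows*
$$(1,0,1),\ (-2,0,1),\ (0,1,1),\ (0,-2,1),\ (1,-1,1),\ (-1,1,1),\ (1,1,-6).$$
*The amoeba of $\Sigma_B$ is not solid. Moreover, $\Sigma_B$ is the singular hypersurface, in the torus, of a nonconfluent Horn series and of its Horn system. This system satisfies the standing hypothesis $U_{\mathcal M}\ne\mathbb C^3$ of* [PST].

*Proof.* The rows sum to zero and generate $\mathbb Z^3$. In the affine chart where the third coordinate is $1$, the first six lie on the circle $X^2+Y^2+X+Y=2$. Up to exchanging $X$ and $Y$, their fifteen chords are
$$Y=0,\quad X=1,\quad X+Y\in\{0,1,-2\},\quad 2X-Y=2,\quad X+2Y=1,\quad X+3Y=-2,\quad Y-X=2.$$
The seventh point $(-\frac16,-\frac16)$ lies on none of them. So $B$ is in general position. With $\ell_j=\langle b_j,s\rangle$, the surface $\Sigma_B$ is parametrized by
$$x_1=\frac{\ell_1\ell_5\ell_7}{\ell_2^2\ell_6},\qquad x_2=\frac{\ell_3\ell_6\ell_7}{\ell_4^2\ell_5},\qquad x_3=\frac{\ell_1\cdots\ell_6}{\ell_7^6}. \tag{5}$$

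Let $\Delta$ be its irreducible defining polynomial. The zeros of $\Delta(x_1,x_2,0)$ in $(\mathbb C^*)^2$ are the limits of points (5) with $x_3\to0$. Along such a sequence we may assume $|s|=1$ and $s\to s^*$.

One or two of the $\ell_j$ vanish at $s^*$. Since $\log|x_1|$ and $\log|x_2|$ stay bounded, the corresponding vectors $(b_{j1},b_{j2})$ are linearly dependent. This leaves three cases.

| Vanishing forms | $s^*$ up to scaling | Limit in (5) |
|---|---|---|
| $\ell_3,\ell_4$ | $(1,0,0)$ | $x_1=-1/4$ |
| $\ell_1,\ell_2$ | $(0,1,0)$ | $x_2=-1/4$ |
| $\ell_5,\ell_6$ | $(1,1,0)$ | $x_1x_2=1/4$ |

Every point of these three curves occurs: approach $s^*$ along $\ell_3=\lambda\ell_4^2$, $\ell_1=\lambda\ell_2^2$ or $\ell_5=\lambda\ell_6$ respectively, with $\lambda\in\mathbb C^*$. Hence, up to a monomial factor,
$$\Delta(x_1,x_2,0)=(1+4x_1)^p(1+4x_2)^q(1-4x_1x_2)^r,\qquad p,q,r\ge1 .$$

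It follows that $\Delta$ has no zeros with $|x_1|=|x_2|=1/3$ and $|x_3|$ small. Up to the same monomial shift, this component has order $(p,q,0)$. That point is in the relative interior of the hexagonal face
$$[0,p]e_1+[0,q]e_2+[0,r](e_1+e_2)$$
of the Newton polytope. So the amoeba is not solid.

Now consider the Horn system of (2). Its principal symbols, in logarithmic cotangent coordinates $s$, give the equations
$$x_1\ell_2^2\ell_6=\ell_1\ell_5\ell_7,\qquad x_2\ell_4^2\ell_5=\ell_3\ell_6\ell_7,\qquad x_3\ell_7^6=\ell_1\cdots\ell_6 .$$
Suppose that $x$ is in the torus, $s\ne0$, and one of the forms vanishes. The third equation forces $\ell_7$ and exactly one other form $\ell_j$ to vanish. The first then gives $j\in\{2,6\}$ and the second gives $j\in\{4,5\}$, which is impossible. So the singular locus $U_{\mathcal M}$ meets the torus inside $\Sigma_B$.

By the elementary Lemma 5 below, for suitable $\gamma$ the series (2) converges on a nonempty open set but not on the whole torus. Its singular hypersurface in the torus is therefore nonempty. Since $\Sigma_B$ is irreducible, it is the singular hypersurface of both the series and the system. ∎

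Multiplying the series by $\prod_{i=4}^n(1-x_i)^{-1}$ gives a counterexample for every $n>3$.

## 3. Series solutions

Let $M$ be the quotient of the Weyl algebra $\mathcal D$ in $c_1,\dots,c_N$ by the left ideal generated by
$$\partial^{l^+}-\partial^{l^-}\quad(l\in\Lambda),\qquad \sum_ja_{ij}c_j\partial_j-\beta_i\quad(1\le i\le d).$$
Here $l^\pm$ are the positive and negative parts of $l$. The operators of the second kind are the Euler operators.

Fix a *very general* $\beta\in\mathbb C^d$, meaning one outside a suitable countable union of proper algebraic subsets. We use the following published results.

- **(G1)** $M$ is holonomic of rank $r=\operatorname{vol}A$ [GKZ1, Ad].
- **(G2)** The projection to $\mathbb C^N$ of the characteristic variety minus the zero section is $\{E_A=0\}$. The conormal variety of each irreducible component of this hypersurface has multiplicity, in the characteristic cycle, equal to the exponent of that component in $E_A$. See [GKZ1] and [SW1, §4], together with [GKZ3, Ch. 10, Thm. 1.2].
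- **(G3)** $M$ is a simple $\mathcal D$-module, and its monodromy is irreducible [GKZ2, Sa, SW2].
- **(G4)** Let a holonomic module have rank $r$, and let $p$ be a general point of a hypersurface whose conormal variety has multiplicity $m_p$. Then the holomorphic solutions at $p$ form a space of dimension at least $r-m_p$. This follows from the index formula $\dim\mathrm{Hom}-\dim\mathrm{Ext}^1=r-m_p$ [Kas].

Repeated columns of $A$ are allowed. In that case $M$ and $E_A$ are pulled back from the configuration without repetitions, by the linear map that adds the corresponding coordinates. This preserves (G1)–(G3).

We also require that $\beta\notin\mathbb Z^d+\operatorname{span}_{\mathbb C}\{a_j:j\in I\}$ whenever this span is a proper subspace.

For $\gamma\in\mathbb C^N$ with $A\gamma=\beta$, the Gamma series of [GKZ1],
$$F_\gamma=\sum_{l\in\Lambda}\frac{c^{\gamma+l}}{\prod_j\Gamma(\gamma_j+l_j+1)},$$
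is a formal solution. It depends only on the class $\gamma+\Lambda$.

Let $J=\{j:\gamma_j\in\mathbb Z\}$. By the choice of $\beta$, the columns outside $J$ span $\mathbb R^d$. So the projection $L\to\mathbb R^J$ is onto, and we can and do choose the representative with $\gamma_j\ge0$ for $j\in J$. In particular $F_\gamma\neq0$.

We have $|J|\le n$. If $|J|=n$, the complement of $J$ is a simplex $\sigma$, and we say that $\gamma$ has *type* $\sigma$. The classes of type $\sigma$ are indexed by
$$\mathbb Z^N/(\Lambda+\mathbb Z^\sigma)\cong\mathbb Z^d/\mathbb ZA_\sigma,$$
so there are $\operatorname{vol}\sigma$ of them. Distinct classes have distinct monodromy characters $(e^{2\pi i\gamma_j})_j$.

The first lemma is Horn's classical convergence computation.

**Lemma 5.** *The interior of the set of $u=\operatorname{Log}c$ where $F_\gamma$ converges absolutely is $D_\sigma$ if $\gamma$ has type $\sigma$. It is empty if $|J|<n$.*

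*Proof.* Stirling's formula and the reflection formula give
$$\log|\Gamma(\gamma_j+m+1)|=m\log|m|-m+O(\log(2+|m|))$$
for all integers $m$ at which the left side is finite. So a nonzero term with index $l$ has modulus
$$|c^\gamma|\exp\big(\langle u,l\rangle-H(l)+O(\log(2+|l|))\big). \tag{6}$$
Let $K=\{l\in L:l_j\ge0\text{ for }j\in J\}$. The indices of the nonzero terms include $K\cap\Lambda$ and lie within bounded distance of $K$.

Suppose that $\langle u,l\rangle<H(l)$ on $K\setminus0$. By homogeneity and uniform continuity on the unit sphere, the terms (6) decay exponentially in $|l|$, locally uniformly in $u$.

Conversely, convergence along lattice rays gives $\langle u,l\rangle\le H(l)$ on $K\cap\Lambda$, and hence on $K$. At an interior point of the convergence set these inequalities are strict for $l\ne0$. If $|J|<n$, then $K$ contains a line, and strict inequality cannot hold for both $l$ and $-l$. ∎

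**Lemma 6.** *Every formal solution $\sum_{v\in\gamma+\mathbb Z^N}y_vc^v$ is a multiple of $F_\gamma$.*

*Proof.* The Euler equations restrict the support to $\gamma+\Lambda$. Write $[v]_m=\prod_jv_j(v_j-1)\cdots(v_j-m_j+1)$. The operator $\partial^{l^+}-\partial^{l^-}$ gives
$$[\gamma+l]_{l^+}\,y_{\gamma+l}=[\gamma]_{l^-}\,y_\gamma .$$
The factor on the left is $\prod_{l_j>0}(\gamma_j+1)\cdots(\gamma_j+l_j)$. It is nonzero because no $\gamma_j$ is a negative integer. So $y_\gamma$ determines the solution. ∎

The use of commuting monodromy operators in the next lemma follows [SST] and [PST].

**Lemma 7.** *If $u\notin\mathcal A$, then $\sum_{\sigma:\,u\in D_\sigma}\operatorname{vol}\sigma\ge\operatorname{vol}A$.*

*Proof.* Take an open ball $U\ni u$ disjoint from $\mathcal A$. By (G1) and (G2), the solutions on the universal cover of $\operatorname{Log}^{-1}U$ form a space $V$ of dimension $r$. The monodromy operators $\mu_1,\dots,\mu_N$ of the coordinate circles commute. Decompose $V$ into their joint generalized eigenspaces $V_\chi$.

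A joint eigenfunction in $V_\chi$ is a monomial $c^\gamma$ times a Laurent series converging on $\operatorname{Log}^{-1}U$. By the Euler equations we may take $A\gamma=\beta$. By Lemmas 5 and 6, the eigenfunction is a multiple of $F_\gamma$, where $\gamma$ has some type $\sigma$ with $U\subset D_\sigma$. There are only $\operatorname{vol}\sigma$ classes of type $\sigma$, so it suffices to prove $\dim V_\chi=1$.

Suppose not. Choose $y\in V_\chi$ representing a joint eigenvector in $V_\chi/\mathbb CF_\gamma$. Then
$$\mu_jy=\chi_j(y+2\pi i\kappa_jF_\gamma)$$
for some $\kappa\in\mathbb C^N$, and $\kappa\ne0$ by Lemma 6. Thus
$$y=\langle\kappa,\log c\rangle F_\gamma+G,\qquad G=\sum_{v\in\gamma+\mathbb Z^N}G_vc^v,$$
with $G$ convergent over $U$. The coefficient of $c^\gamma$ in the Euler equations gives $A\kappa=0$. Hence $\kappa_j\ne0$ for some $j\notin\sigma$.

Differentiating $F_{\gamma+\tau\kappa}$ termwise at $\tau=0$ gives a formal solution $\langle\kappa,\log c\rangle F_\gamma+G^0$. By Lemma 6, $G-G^0$ is a multiple of $F_\gamma$.

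Choose $l\in\Lambda$ with $l_j>0$ and $l_i=0$ for all other $i\notin\sigma$. Put $v=\gamma-ml$ with $m$ a large integer. Then $v_j$ is a negative integer, so $c^v$ does not occur in $F_\gamma$. Since $(1/\Gamma)'(-q)=(-1)^qq!$ for integers $q\ge0$, we get
$$G_v=G^0_v=\pm\kappa_j\,(-v_j-1)!\prod_{i\ne j}\Gamma(v_i+1)^{-1}.$$
As in (6), Stirling's formula gives
$$|G_vc^v|=\exp\big(m(H(l)-\langle u,l\rangle)+O(\log m)\big).$$
This tends to infinity, because $l\in K_\sigma\setminus0$ and $u\in D_\sigma$. That contradicts the convergence of $G$. ∎

**Lemma 8.** *If $M$ has $r$ linearly independent holomorphic solutions on a ball $W$, then $E_A$ has no zero in $W$.*

*Proof.* The elements of $M$ killed by a power of $E_A$ form a $\mathcal D$-submodule. It is proper because $r>0$, so it is zero by (G3). By flatness, multiplication by $E_A$ is also injective on the analytification $M^{an}$.

The solutions define a $\mathcal D^{an}$-linear map $M^{an}|_W\to\mathcal O_W^r$, which is an isomorphism off $\{E_A=0\}$. Its kernel is a coherent $\mathcal D^{an}$-module supported on that hypersurface. Each germ in the kernel is therefore killed by a power of $E_A$, and so is zero.

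Thus $M^{an}|_W$ embeds in $\mathcal O_W^r$, and its characteristic variety lies in the zero section. Now apply (G2). ∎

**Corollary 9.** *Every nonzero solution of $M$ has singular hypersurface exactly $\{E_A=0\}$. If the rows of $B$ generate $\mathbb Z^n$ and $\gamma$ has type $\sigma$, then the singular hypersurface of* (2) *in the torus is $\Sigma_B$.*

*Proof.* By irreducibility of the monodromy, the branches of a nonzero solution span all solutions. By Lemma 8 they cannot all extend holomorphically across a point of $\{E_A=0\}$. For the second statement, the columns of $B$ form a basis of $\Lambda$, so (2) equals $c^{-\gamma}F_\gamma$. ∎

## 4. Proofs of Theorems 1 and 2

**Proof of Theorem 1(a).** For $u\in\mathbb R^N$ let $T(u)=\{\sigma:u\in D_\sigma\}$. The function $H(l)-\langle u,l\rangle$ is odd, so it cannot be positive at both $l$ and $-l$. Hence any two members of $T(u)$ satisfy (4), and the total volume of $T(u)$ is at most $\operatorname{vol}A$.

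If $u\notin\mathcal A$, Lemma 7 shows that $T(u)$ is a triangulation. By definition $u\in\Omega_{T(u)}$.

Conversely, let $u\in\Omega_T$ for a triangulation $T$. The $r$ Gamma series with types in $T$ converge over $\Omega_T$. They are linearly independent because their characters differ. Lemma 8, applied near each point above $u$, gives $u\notin\mathcal A$.

Moreover $T\subset T(u)$, and comparing volumes gives $T=T(u)$. So the $\Omega_T$ are disjoint. They are open and convex, so the nonempty ones are the components.

**Proof of (b).** If $u\in\Omega_T$, adding the inequalities $\langle u,l^i\rangle<H(l^i)$ gives (E).

Conversely, assume (E), and let $S$ be the compact set of unit vectors in $K_T$. By (E) and homogeneity, the compact convex set
$$\operatorname{conv}\{(l,H(l)):l\in S\}\subset L\times\mathbb R$$
misses the closed ray $\{0\}\times(-\infty,0]$. Strict separation gives $\omega$ and $\lambda\ge0$ with $\langle\omega,l\rangle+\lambda H(l)>0$ on $S$. By compactness we may increase $\lambda$ slightly, so assume $\lambda>0$. Then $-\omega/\lambda\in\Omega_T$.

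**Proof of (c).** The recession cone is read off from the defining inequalities.

Let $\nu$ be the order of $\Omega_T$. Fix $j$ and a general point $c$ above $\Omega_T$. In the line through $c$ parallel to the $j$th axis, consider the disc bounded by the coordinate circle. It meets $\{E_A=0\}$ transversally, at general points $p$ of irreducible components. If $m_p$ are the exponents of these components in $E_A$, the argument principle gives $\nu_j=\sum_p m_p$.

By (G2) and (G4), the local monodromy $g_p$ satisfies $\operatorname{rank}(g_p-1)\le m_p$. The operator $\mu_j$ is a product of conjugates of the $g_p$. Since $\operatorname{rank}(gh-1)\le\operatorname{rank}(g-1)+\operatorname{rank}(h-1)$, we obtain
$$\operatorname{rank}(\mu_j-1)\le\nu_j.$$

In the basis of Gamma series, $\mu_j$ is diagonal. Its eigenvalue on a series of type $\sigma$ differs from $1$ exactly when $j\in\sigma$. Hence $\varphi_T(j)\le\nu_j$. Finally, homogeneity of $E_A$ gives
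$$\sum_j\nu_j=\deg E_A=d\operatorname{vol}A=\sum_j\varphi_T(j).$$
So $\nu=\varphi_T$.

**Proof of (d).** The criterion follows from (a)–(c), because $C_T$ has nonempty interior exactly when $T$ is regular.

If $n\le2$ or $d\le2$, every triangulation is regular. For $n\le2$ this is a theorem of Lee; see [DRS, Ch. 5]. For $d\le2$, take strictly convex heights on the points used and large heights on the others.

Finally, suppose that $H(l)=\langle u_0,l\rangle$ on all circuits, and let $u\in\Omega_T$. Then $\langle u_0-u,l\rangle>0$ on the circuits generating each $K_\sigma$ with $\sigma\in T$. The same inequality then holds on $K_T\setminus0$, so $T$ is regular. ∎

The case $d=2$ confirms the solidity of classical discriminants [PST, Corollary 9]. The last condition in (d) covers two further families:

- For unimodular $A$, circuits are multiples of vectors with entries $0,\pm1$, so $H$ vanishes on them.
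- For quasi-symmetric $B$, meaning that the rows on each line through the origin sum to zero, $H$ is linear.

**Proof of Theorem 2.** A circuit is determined up to scaling by the vanishing of $n-1$ suitable coordinates. So $m\le\binom N{n-1}$.

Let $T\ne T'$ be triangulations. Their union has volume greater than $\operatorname{vol}A$, so there is a nonzero $l\in K_\sigma\cap(-K_\tau)$ with $\sigma\in T$ and $\tau\in T'$. Every vector of $L$ is a sum of circuits whose nonzero entries have the same signs as its own. We may therefore take $l$ to be a circuit. Then $\Omega_T$ and $\Omega_{T'}$ lie on opposite sides of the hyperplane
$$\langle u,l\rangle=H(l).$$

These $m$ hyperplanes cut $\mathbb R^N/L^\perp\cong\mathbb R^n$ into at most $\sum_{i\le n}\binom mi$ regions. Every component meets a region, and no region meets two components. ∎

The same argument with the linear hyperplanes $\langle u,l\rangle=0$ separates the interiors of the cones $C_T$. It gives the known bound $O(m^{n-1})=O(N^{(n-1)^2})$ for the number of vertices.

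## 5. Proof of Theorem 3

It suffices to construct rational vectors $b_j$ in general position with sum zero, and to study the image of $\Phi_B$ in (3). Indeed, a rational linear map carries the lattice they generate onto $\mathbb Z^n$, and it transforms that image linearly. In particular, the image is closed and its complement has convex components.

We construct a family whose amoebas, after rescaling, approach a hyperplane arrangement with many bounded cells. The starting point, several walls through one ray, is the familiar Gale-diagram mechanism for producing nonregular triangulations [DRS].

### Step 1. A base configuration

Put $w=e_n$, $s_i=e_i$ for $i<n$, and $s_n=-(e_1+\dots+e_{n-1})$. The $s_i$ span $w^\perp$ and sum to zero. Since $n\ge3$, they are pairwise nonparallel.

For each $i=1,\dots,n$ choose a basis $g_{i1},\dots,g_{i,n-1}$ of $s_i^\perp$, called the $i$th *block*, such that
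$$w=\sum_p\alpha_{ip}g_{ip},\qquad\text{with all }\alpha_{ip}>0.$$
These choices form a nonempty open subset $\mathcal U$ of the vector space $\prod_i(s_i^\perp)^{n-1}$. Let $G$ consist of all the $g_{ip}$ and $g_0=-\sum g_{ip}$. Put
$$H_G(s)=\sum_{g\in G}\langle g,s\rangle\log|\langle g,s\rangle|,\qquad \eta=\sum_iH_G(s_i).$$

**Lemma 10.** *There is a rational choice in $\mathcal U$ such that:*

*(i) any $n$ members of $G$ are independent;*

*(ii) any $n-1$ members that do not form a block are independent modulo $w$;*

*(iii) $\eta\ne0$.*

*Proof.* Conditions (i) and (ii) are finite intersections of Zariski open conditions. We check that each of these can be satisfied.

Consider a subfamily of at most $n$ members. If it contains $g_0$, then at least two blocks have a member outside it. Since $s_i^\perp+s_{i'}^\perp=\mathbb R^n$ for $i\ne i'$, the vector $g_0$ can then be prescribed freely. So in every case the members of the subfamily range independently over spaces $s_i^\perp$ or $\mathbb R^n$.

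By Rado's theorem, independent representatives of a family of subspaces exist if any $q$ of the subspaces span dimension at least $q$. Here the spaces from a single block span dimension $n-1$, or $n-2$ modulo $w$, and every other collection spans everything. So (i) and (ii) hold generically.

By continuity, it remains to show that $\eta$ is not identically zero on $\mathcal U$. Put
$$h(g)=\sum_i\langle g,s_i\rangle\log|\langle g,s_i\rangle|.$$
This function depends only on $g$ modulo $w$, and $h(\lambda g)=\lambda h(g)$ for real $\lambda$. We have $\eta=\sum h(g_{ip})-h(\sum g_{ip})$.

Positive rescaling of the $g_{ip}$ preserves $\mathcal U$. So if $\eta$ vanished identically, then
$$h\Big(\sum\tau_{ip}g_{ip}\Big)=\sum\tau_{ip}h(g_{ip})\qquad\text{for all }\tau_{ip}>0.$$
Modulo $w$, every vector is such a positive combination, because the $g_{ip}$ span $\mathbb R^n$ and $\sum_{i,p}\alpha_{ip}g_{ip}=nw$. Thus $h$ would be additive. But $h(e_1)=h(e_2)=0$, while $h(e_1+e_2)=-2\log2$. ∎

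Fix such a $G$. Replacing all $s_i$ by $-s_i$ if necessary, assume $\eta>0$. By (ii), a set of at most $n-1$ members whose span contains $w$ must be a block.

### Step 2. Splitting the vectors

Choose rational vectors $m_i$ with $\langle m_i,s_i\rangle=1$. For $0\le q<k$ put
$$\delta_{ipq}=\frac1{\alpha_{ip}}\Big(qk^{p-1}+\frac1{n-1}\Big).$$
For small $\varepsilon>0$ choose rational vectors
$$b_{ipq}=\frac1k\big(g_{ip}+\varepsilon\delta_{ipq}m_i\big)+O(\varepsilon^2),\qquad b_0=-\sum b_{ipq},$$
using the error terms to achieve general position. There are $N=kn(n-1)+1$ of these vectors. Let $\Phi_\varepsilon$ be their map (3). All limits below are taken as $\varepsilon\to0$, with $k$ fixed.

Write points of $\mathbb R^n$ as
$$u=v-\frac t\varepsilon\,w,\qquad v\in w^\perp,\ t\in\mathbb R,$$
and let $Z_\varepsilon$ be the amoeba in the coordinates $(v,t)$. Define
$$\eta_i=H_G(s_i)+\langle g_0,s_i\rangle\log k,\qquad Y_i(v)=\eta_i-\langle v,s_i\rangle .$$
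The map $v\mapsto(Y_i(v))_i$ is an affine isomorphism from $w^\perp$ onto the hyperplane $\sum Y_i=\eta$.

Fix $i$ and a tuple $(q_1,\dots,q_{n-1})$. Call the $n-1$ vectors $b_{ipq_p}$ *selected*, and put
$$\theta=\sum_p\alpha_{ip}\delta_{ipq_p}=1+\sum_pq_pk^{p-1}.$$
As the tuple varies, $\theta$ runs through $1,\dots,k^{n-1}$.

The selected vectors together with $m_i$ form a basis that converges to a basis. Let $s^*$ be the real vector orthogonal to the selected vectors with $\langle m_i,s^*\rangle=1$. Then
$$s^*\to s_i,\qquad \langle g_{ip},s^*\rangle=-\varepsilon\delta_{ipq_p}+O(\varepsilon^2),\qquad \langle w,s^*\rangle=-\varepsilon\theta+O(\varepsilon^2).$$

For $q\ne q_p$ we have
$$\langle b_{ipq},s^*\rangle=\frac{\varepsilon}{k}(\delta_{ipq}-\delta_{ipq_p})+O(\varepsilon^2),$$
with nonzero leading term. For every other unselected $b$, the number $\langle b,s^*\rangle$ has a nonzero limit, by (i). Therefore
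$$R:=\sum_{b\text{ unselected}}b\log|\langle b,s^*\rangle|$$
satisfies $R=O(\log(1/\varepsilon))$ and $\langle R,s^*\rangle\to\eta_i$. For bounded $(v,t)$ it follows that
$$\langle R-u,s^*\rangle=Y_i(v)-\theta t+o(1). \tag{7}$$

Now suppose that $s\in\mathbb C^n$ satisfies
$$\langle m_i,s\rangle=1,\qquad |\langle b_{ipq_p},s\rangle|=e^{-\lambda_p},\qquad \lambda_p\ge a/\varepsilon\quad\text{for all }p,$$
with a fixed $a>0$. Then $s-s^*=O(e^{-a/\varepsilon})$. The unselected pairings with $s^*$ have modulus at least a constant times $\varepsilon$, so
$$\Phi_\varepsilon(s)=R-\sum_p\lambda_pb_{ipq_p}+o(1). \tag{8}$$

### Step 3. The limit of the amoebas

Let $\mathcal H$ be the union of the hyperplanes $Y_i(v)=\theta t$, for $1\le i\le n$ and $\theta\in\{1,\dots,k^{n-1}\}$.

**Lemma 11.**

*(a) If points of $Z_\varepsilon$ converge, along a sequence $\varepsilon\to0$, to a point $(v,t)$ with $t>0$, then $(v,t)\in\mathcal H$.*

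*(b) If $(v,t)\in\mathcal H$ and $t>0$, then $\operatorname{dist}((v,t),Z_\varepsilon)\to0$.*

*(c) For every $v$, $\operatorname{dist}((v,0),Z_\varepsilon)\to0$.*

*Proof.* (a) Write the points as $u_\varepsilon=\Phi_\varepsilon(s_\varepsilon)$ with $|s_\varepsilon|=1$. The numbers $\lambda_b=-\log|\langle b,s_\varepsilon\rangle|$ are bounded below, and
$$\sum_b\lambda_bb=\frac{t_\varepsilon}\varepsilon w-v_\varepsilon .$$
So their maximum $\lambda_{\max}$ is at least a positive constant times $1/\varepsilon$.

Pass to a subsequence along which $s_\varepsilon\to s_\infty$ and every ratio $\lambda_b/\lambda_{\max}$ converges. The limits $\rho_b$ are nonnegative and not all zero. Dividing by $\lambda_{\max}$ and passing to the limit gives
$$\sum_{g\in G}\rho_g\,g\in\mathbb Rw,$$
where $\rho_g$ is the average of the $\rho_b$ over the vectors $b$ arising from $g$.

If $\rho_g>0$, then $\langle g,s_\infty\rangle=0$. By (i), there are at most $n-1$ such $g$, and they are independent. The displayed sum is therefore a nonzero multiple of $w$. So these $g$ form a block, say the $i$th.

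For each $p$ choose $q_p$ with $\rho_{b_{ipq_p}}>0$. Since $s_\infty$ is a nonzero multiple of $s_i$, we may rescale $s_\varepsilon$ by factors with a nonzero limit so that $\langle m_i,s_\varepsilon\rangle=1$. This does not change $\Phi_\varepsilon(s_\varepsilon)$, and (8) now applies. Pairing (8) with $s^*$ gives $\langle R-u_\varepsilon,s^*\rangle\to0$. By (7), $Y_i(v)=\theta t$.

(b) Suppose $Y_i(v)=\theta t$, and take the selection corresponding to $i$ and $\theta$. With $u=v-(t/\varepsilon)w$, expand
$$R-u=\lambda_0m_i+\sum_p\lambda_pb_{ipq_p}.$$
Pairing with $s^*$ and using (7) gives $\lambda_0\to0$. Since $\varepsilon(R-u)\to tw$, we also have $\varepsilon\lambda_p\to kt\alpha_{ip}>0$.

Define $s$ by $\langle m_i,s\rangle=1$ and $\langle b_{ipq_p},s\rangle=e^{-\lambda_p}$. Then (8) gives $\Phi_\varepsilon(s)=u+o(1)$.

(c) For fixed $s$ with all $\langle g,s\rangle\ne0$, we have $\Phi_\varepsilon(s)\to\Phi_G(s)+g_0\log k$. So the $t$-coordinate of $\Phi_\varepsilon(s)$ tends to zero. It therefore suffices to show that the image of $\Phi_G$ projects densely to $w^\perp$.

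Clearing denominators only dilates this image, so assume that $G$ is integral. The image of $\Psi_G$ is a hypersurface. Hence its logarithmic Jacobian
$$\sum_{g\in G}\frac{gg^{\mathsf T}}{\langle g,s\rangle}$$
has rank $n-1$ for general $s$. This matrix is symmetric and kills $s$, so its image is $s^\perp$. For general $s$, that hyperplane does not contain $w=e_n$. Thus the first $n-1$ coordinates of $\Psi_G$ define a dominant map, whose image is dense in $(\mathbb C^*)^{n-1}$. ∎

### Step 4. Counting bounded components

For each $\vartheta\in\{1,\dots,k^{n-1}\}^n$ let
$$P_\vartheta=\{(v,t):\ t>0,\ \ \vartheta_it<Y_i(v)<(\vartheta_i+1)t\ \text{ for all }i\},$$
where the upper bound is omitted when $\vartheta_i=k^{n-1}$. These $k^{n(n-1)}$ open convex sets are pairwise disjoint. Each is nonempty: take
$$t=\frac{\eta}{\sum_i(\vartheta_i+\frac12)},\qquad Y_i=(\vartheta_i+\tfrac12)t.$$
Each is bounded, because $0<t<Y_i$ and $\sum Y_i=\eta$. Each misses $\mathcal H$ and has its boundary in $\mathcal H\cup\{t=0\}$.

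Choose a closed ball $U_\vartheta\subset P_\vartheta$ with centre $z_\vartheta$. Let $P'_\vartheta$ be the dilate of $P_\vartheta$ about $z_\vartheta$ by a factor $1+\delta$. Take $\delta>0$ so small that $P'_\vartheta$ contains none of the other centres.

By Lemma 11(a), for small $\varepsilon$ the ball $U_\vartheta$ lies in a component $O_{\vartheta,\varepsilon}$ of the complement of $Z_\varepsilon$. We claim that $O_{\vartheta,\varepsilon}\subset P'_\vartheta$ for all small $\varepsilon$.

Otherwise, along a sequence $\varepsilon\to0$, there are points $z_\varepsilon\in O_{\vartheta,\varepsilon}\cap\partial P'_\vartheta$ converging to some $z'$. By convexity, $O_{\vartheta,\varepsilon}$ contains the ball
$$\frac{z_\varepsilon+\delta U_\vartheta}{1+\delta}.$$
These balls have a fixed radius, and their centres tend to $(z'+\delta z_\vartheta)/(1+\delta)\in\partial P_\vartheta$. This contradicts Lemma 11(b) or (c), and proves the claim.

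Hence, for small $\varepsilon$, the $k^{n(n-1)}$ components $O_{\vartheta,\varepsilon}$ are bounded and distinct. This proves Theorem 3. ∎

## 6. Concluding remarks

**Where the proof in [PST] fails.** Its last step applies Proposition 5 of that paper, which says that a convergent series has support in a translate of a strongly convex cone, to a *sum* of series with different supports. Each cone $K_\sigma$ is strongly convex, but the convex hull of $K_T$ need not be. Having a common domain of convergence excludes two-term relations $l^1+l^2=0$, because $H$ is odd. It does not exclude longer relations, because $H$ is not additive. In Proposition 4, the three circuits $-Be_1$, $-Be_2$ and $B(e_1+e_2)$ sum to zero, while their entropies sum to $2\log2>0$.

**Scope.** Theorems 1 and 2 concern the full singular hypersurface $\{E_A=0\}$. For special parameters, an individual solution may be singular on only some of its irreducible components. I make no claim about the amoebas of such partial unions. This distinction does not affect Proposition 4 or Theorem 3, where the hypersurface in the torus is irreducible.
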